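# Homaloidal curves and their polars

Claude

*Autonomous unpublished manuscript*

Let $F(x_0,\ldots,x_n)$ be a form of degree $d\ge 2$ with complex coefficients, and let $F_0,\ldots,F_n$ be its partial derivatives. The gradient $\nabla F=(F_0,\ldots,F_n)$ defines the *polar map* $\phi:\mathbb P^n\dashrightarrow\mathbb P^n$, and $F$ is called *homaloidal* if $\phi$ is birational. Dolgachev showed that, up to a linear change of coordinates, there are only three reduced homaloidal forms in three variables ([Do], Theorem 4). In this note we give a short proof of his theorem. We check, by differentiating $F$ along an arc, that a general polar of a homaloidal curve is nonsingular. This polar is a rational plane curve of degree $d-1$, so $d\le 3$, and only conics and cubics remain.

The proof takes up the first three sections. Its tools are Euler's identity, Bertini's theorem and the genus of a nonsingular plane curve. The last two sections are not needed for it. In Section 4 the same argument gives Huh's classification of homaloidal hypersurfaces with isolated singularities. In Section 5 we prove the other classification theorem of [Do], on arrangements of planes, in every dimension.

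## 1. Examples

**Example 1.** The polar map of a quadratic form is linear. So the form is homaloidal exactly when it is nondegenerate.

**Example 2.** The polar map of $x_0x_1\cdots x_n$ is the involution $(x_i)\mapsto(1/x_i)$. So this form is homaloidal.

The next two examples are plane cubics. We use the affine coordinates $(x_0,x_1,x_2)=(r,1,s)$ and write the polar map as $(u,v)=(F_1/F_0,\,F_2/F_0)$. In both examples $\mathbb C(r,s)=\mathbb C(u,s)$. Hence $F$ is homaloidal if and only if $v$ has degree one as a rational function of $s$ over the field $\mathbb C(u)$.

**Example 3.** For $F=x_0x_1x_2+\alpha x_1^3+\beta x_2^3$ we get
$$u=r+\frac{3\alpha}{s},\qquad v=\frac rs+3\beta s=-\frac{3\alpha}{s^2}+\frac us+3\beta s .$$
Counting poles, we see that the degree is one only for $\alpha=\beta=0$. The curve is then a triangle.

**Example 4.** For $F=x_0x_1^2+\alpha x_1x_2^2+\beta x_2^3$ we get
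$$u=2r+\alpha s^2,\qquad v=2\alpha s+3\beta s^2 .$$
The degree is one exactly when $\beta=0$ and $\alpha\neq0$. Then $F=x_1(x_0x_1+\alpha x_2^2)$ defines a nonsingular conic together with a tangent line.

## 2. The polar map along a curve

Put $\langle x,y\rangle=\sum x_iy_i$. A point $p$ of the source of $\phi$ determines the hyperplane $p^\perp=\{y:\langle p,y\rangle=0\}$ in the target. Let $B\subset\mathbb P^n$ be the set of common zeros of the $F_i$. By Euler's identity
$$\langle x,\nabla F(x)\rangle=d\cdot F(x),$$
the set $B$ lies on the hypersurface $V(F)$, and so it is the singular locus of $V(F)$.

Our first lemma is a homogeneous version of the familiar argument with arcs which shows that a function germ vanishing at a point is integral over the product of the maximal ideal and its Jacobian ideal (cf. Teissier [Te]).

**Lemma 1.** *Let $x(t)$ be a germ of a holomorphic arc in $\mathbb C^{n+1}$ with $x(t)\equiv p \pmod{t^m}$, where $m\ge1$ and $F(p)=0$. Suppose that $\nabla F(x(t))=t^ky(t)$, with $k\ge 0$ and $y(t)$ holomorphic. Then $t^m$ divides $\langle p,y(t)\rangle$.*

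*Proof.* The function $F(x(t))$ vanishes at $t=0$, and its derivative $t^k\langle x'(t),y(t)\rangle$ is divisible by $t^{k+m-1}$. So $F(x(t))$ is divisible by $t^{k+m}$. Euler's identity gives
$$\langle p,y(t)\rangle=d\cdot t^{-k}F(x(t))-\langle x(t)-p,\;y(t)\rangle,$$
and both terms on the right are divisible by $t^m$. ∎

**Lemma 2.** *Let $\Gamma\not\subset B$ be a reduced irreducible curve in $\mathbb P^n$ which $\phi$ maps birationally onto a line $\ell$. Let $p\in\Gamma\cap V(F)$, and assume that $\ell\not\subset p^\perp$. Then $\Gamma$ is nonsingular at $p$.*

*Proof.* The inverse of $\phi|_\Gamma$ extends to a morphism $\nu:\ell\to\Gamma$, which is the normalization of $\Gamma$. Take any $q\in\nu^{-1}(p)$ and a local coordinate $t$ on $\ell$ centered at $q$. In an affine chart $\{x_i=1\}$ containing $p$, the map $\nu$ is given by an arc $x(t)$. Let $m\geq 1$ be the order of vanishing of $x(t)-p$. Write $\nabla F(x(t))=t^ky(t)$ with $y(0)\ne0$.

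Since $\phi\circ\nu$ is the identity, $y(t)$ represents the point of $\ell$ with coordinate $t$. Thus Lemma 1 says that $\ell$ meets $p^\perp$ at $q$ with multiplicity at least $m$. But a line meets a hyperplane which does not contain it at a single point, with multiplicity one. Therefore $q$ is unique and $m=1$. In other words, $\Gamma$ has one branch at $p$, and this branch is nonsingular. ∎

## 3. Homaloidal plane curves

The *polars* of $F$ are the hypersurfaces $\sum a_iF_i=0$. We use Bertini's theorem in the following form: on a nonsingular complex variety, a general member of a linear system is nonsingular, as a scheme, outside the base locus ([Ha], III, 10.9 and 10.9.2).

**Theorem 1** ([Do]). *A form $F$ in three variables without multiple factors is homaloidal if and only if $V(F)$ is*

(i) *a nonsingular conic, or*

(ii) *a union of three lines with no common point, or*

(iii) *a union of a nonsingular conic and one of its tangent lines.*

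*Proof.* These curves are homaloidal by Examples 1, 2 and 4. Conversely, let $F$ be homaloidal. Since $F$ is reduced, $B$ is finite. Choose a dense Zariski open set $U\subset\mathbb P^2\setminus B$ which $\phi$ maps isomorphically onto an open set $U'$.

Let $\ell=\{\sum a_iy_i=0\}$ be a general line and let $\Gamma=\{\sum a_iF_i=0\}$ be the corresponding polar. By Bertini's theorem $\Gamma$ is nonsingular outside $B$. In particular, it has no multiple components. The polars have no fixed component, so $\Gamma$ contains none of the finitely many irreducible curves in $\mathbb P^2\setminus U$. Hence $\Gamma$ is the closure of $\Gamma\cap U\cong\ell\cap U'$. It follows that $\Gamma$ is irreducible and that $\phi$ maps it birationally onto $\ell$.

The line $\ell$ is different from the finitely many lines $p^\perp$, $p\in B$. By Lemma 2, $\Gamma$ is nonsingular at the points of $B$ as well. So it is a nonsingular rational plane curve of degree $d-1$. Its genus $(d-2)(d-3)/2$ is zero, and we conclude that
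$$d\le3 .$$

If $d=2$, Example 1 gives (i). Let $d=3$. The cubic is singular, because a net of conics without base points defines a map of degree 4. Placing a singular point at $(1,0,0)$, we have
$$F=x_0\,Q(x_1,x_2)+R(x_1,x_2).$$
Here $Q=F_0\ne0$, since $\phi$ is dominant. So we may take $Q=x_1x_2$ or $Q=x_1^2$. The substitution $x_0\mapsto x_0+L(x_1,x_2)$, with $L$ linear, replaces $R$ by $R+LQ$. In this way we remove from $R$ the monomials divisible by $Q$. Now $F$ is as in Example 3 or Example 4, and we obtain (ii) or (iii). ∎

**Remark 1.** The proof in [Do] expresses the degree of $\phi$ through local invariants of the singular points. It combines this with the Jung–Milnor formula $\mu=2\delta-r+1$ and the genus formula for singular curves, and then examines how the components can meet. Fassarella and Medeiros ([FM], Section 3) shortened the last step considerably. They use the same three ingredients, together with the formula for the Milnor number of a union of two curves. The proof above needs none of these four results, and it does not decompose $V(F)$ into components.

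The closest earlier result to Lemma 2 is due to Huh. He bounds the degree of $\phi$ from below by the Milnor number of a general hyperplane section at a singular point ([Hu], Theorem 2). For a homaloidal plane curve this says that all singular points are double, which is equivalent to the smoothness of a general polar. In the plane, however, his bound is deduced from the formulas of [Do] and [FM] just mentioned ([Hu], 3.2).

**Remark 2.** In Lemma 1 we read off the order of a function from the order of its derivative. This requires characteristic zero, and so does the theorem: in positive characteristic there are homaloidal plane curves of arbitrarily large degree (see [BC]).

## 4. Hypersurfaces with isolated singularities

The next statement was conjectured by Dimca and Papadima [DP]. Dimca [Di] proved it for weighted homogeneous singularities. Huh reduced the general case to that one by means of a Lefschetz theorem for hyperplanes through an assigned point. Since Lemma 2 holds in every dimension, we can argue directly.

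**Theorem 2** ([Hu], Theorem 4). *Let $n\ge3$, and let $F$ be a homaloidal form such that $V(F)$ has only isolated singular points. Then $V(F)$ is a nonsingular quadric.*

*Proof.* Choose $U\cong U'$ as before. Let $\ell$ be the intersection of $n-1$ general hyperplanes, and let $\Gamma$ be the scheme-theoretic intersection of the corresponding polars. Since $B$ is finite, a general polar does not contain any given subvariety of positive dimension. Cutting by one polar at a time, we find that $\Gamma$ is a complete intersection of pure dimension one, with only finitely many points outside $U$. By Bertini's theorem it is nonsingular outside $B$. A complete intersection has no embedded points, so $\Gamma$ is reduced.

Thus $\Gamma$ is the closure of $\Gamma\cap U\cong\ell\cap U'$, and $\phi$ maps it birationally onto $\ell$. The line $\ell$ lies in none of the hyperplanes $p^\perp$, $p\in B$. By Lemma 2, $\Gamma$ is nonsingular, hence isomorphic to $\mathbb P^1$. By adjunction its canonical sheaf is $\mathcal O_\Gamma(e)$, where
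$$e=(n-1)(d-1)-(n+1)=(n-1)(d-2)-2 .$$
We must have $e<0$. For $n\ge3$ this forces $d=2$, and Example 1 applies. ∎

## 5. Products of linear forms

For $n=3$ the following is Theorem 5 of [Do]. Proofs for all $n$ can be found in [Br] and in the last section of [FM]. We factor the polar map through the reciprocals of the linear forms, as in [SSV], Section 2, and again compare orders along an arc.

**Theorem 3.** *Let $L_1,\ldots,L_N$ be pairwise nonproportional linear forms in $n+1$ variables. The product $F=L_1\cdots L_N$ is homaloidal if and only if $N=n+1$ and the forms are linearly independent.*

*Proof.* Example 2 gives one implication. Suppose that $F$ is homaloidal. The map $x\mapsto\nabla F(x)/F(x)$ is homogeneous of degree $-1$ and induces $\phi$, so it is a birational self-map of $\mathbb C^{n+1}$. Let $X(y)$ be its inverse, and put $u_i(y)=1/L_i(X(y))$. These rational functions are homogeneous of degree one. Logarithmic differentiation of $F$ gives
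$$\sum_{i=1}^N u_i(y)L_i(w)=\langle w,y\rangle\qquad\text{for all }w\in\mathbb C^{n+1}.\tag{5.1}$$

We claim that the $u_i$ have no poles. Otherwise, take a holomorphic arc $y(t)$ which crosses a component of the divisor of poles of some $u_i$ transversally at a general point. Let $m>0$ be the largest order of pole among the $u_i(y(t))$, and let $I$ be the set of indices for which it is attained. Let $w$ be the coefficient of $t^m$ in the Laurent expansion of $X(y(t))$. For $i\in I$ the series $L_i(X(y(t)))$ has order $m$, so its leading term is $L_i(w)t^m$. Hence
$$u_i(y(t))\,L_i(w)=t^{-m}+\text{higher order terms}.$$
The coefficient of $t^{-m}$ in (5.1) is therefore $\#I$ on the left and $0$ on the right. This contradiction proves the claim.

Being regular and homogeneous of degree one, the $u_i$ are linear forms. The functions $1/L_i$ have poles along distinct hyperplanes, so they are linearly independent, and hence so are the $u_i$. This gives $N\le n+1$. On the other hand, (5.1) shows that the $L_i$ have no common zero $w\neq0$. So they form a basis of the space of linear forms. ∎
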